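\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
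\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Completions of affine spaces with non-rational bases and factors]{Completions of affine spaces \\ with non-rational bases and non-rational factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complement of any closed subset of codimension at least two in an affine space is covered by affine spaces once it is multiplied by a suitable product of projective spaces. As applications we construct Mori fiber completions of affine spaces over bases which are not stably rational, and we determine the conic bundles which are stably square birational to Mori fiber completions of affine spaces. We also show that a smooth cubic hypersurface is stably rational if and only if its product with some smooth projective rational variety is a completion of an affine space.
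\end{abstract}

\maketitle

\section{Introduction}

Varieties are complex, irreducible and quasi-projective. We say that a variety \emph{contains an affine space} if it has a Zariski open subset isomorphic to some $\A^n$. A projective variety with this property is a \emph{completion} of $\A^n$. Following Dubouloz, Kishimoto and Palka \cite{DKP}, a Mori fiber space $V\to B$ whose total space is a completion of $\A^n$ is called a \emph{Mori fiber completion} of $\A^n$.

When $V$ is smooth and $B$ is a point, the description of these completions is the projective case of a problem of Hirzebruch \cite{Hir54}. It is solved for $n\leq 3$, see \cite{Fur93}. The answer shows that containing an affine space is much more restrictive than being rational: for instance, a smooth intersection of two quadrics in $\P^5$ does not contain $\A^3$. For $B=\P^1$ there are completions of $\A^3$ into del Pezzo fibrations \cite{DK17,DKN24}, and the main results of \cite{DKP} give completions of $\A^n$, $n\geq 4$, whose general fibers are non-rational and even birationally rigid. These are obtained by running a Minimal Model Program (MMP) from pencils chosen so that no divisorial contraction and no flip touches $\A^n$. In \cite{DKP} it is asked what can be said about general fibers when $B=\P^1$, and it is observed that the base is always unirational. Here we allow bases of arbitrary dimension.

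\begin{prob}
Which Mori fiber spaces are completions of affine spaces? In particular, which varieties occur as their bases and as their general fibers?
\end{prob}

We show that the problem becomes very flexible if one allows multiplication of the total space and of the base by projective spaces. The symbol $\Pi$ always denotes a finite product of projective spaces. An open subset is \emph{big} if its complement has codimension at least two. Everything rests on the following result.

\begin{thm}\label{thm:big}
For every big open subset $U$ of $\A^n$ there exists a product of projective spaces $\Pi$ such that $U\times \Pi$ is covered by open subsets isomorphic to an affine space.
\end{thm}

Note that $U$ itself contains no affine space unless $U=\A^n$, and that already for $U=\A^2\setminus\{0\}$ a single projective space does not suffice, see Example \ref{ex:one}. A first consequence is that, after stabilization, flips do no harm.

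\begin{cor}\label{cor:flips}
Let $X\map X'$ be a birational map which is an open immersion on a big open subset of $X$, for instance a flip, a flop or the inverse of a projective birational morphism onto a normal variety. If $X\times\Pi$ contains an affine space for some $\Pi$, then $X'\times \Pi'$ contains an affine space for some $\Pi'$.
\end{cor}

We are not aware of an earlier example of a Mori fiber completion of an affine space with a non-rational base. Using the Artin--Mumford threefold \cite{AM72} we get the following.

\begin{cor}\label{cor:base}
For every sufficiently large $n$ there exists a Mori fiber completion $V\to B$ of $\A^n$ such that $V$ is a smooth Fano variety and $B$ is not stably rational.
\end{cor}

Another corollary concerns varieties covered by affine spaces or by their big open subsets, which go back to Gromov \cite[\S 3.5.D]{Gro89}. Both classes are preserved by blow-ups of points. Blow-ups of such varieties along arbitrary smooth centers are known to be algebraically subelliptic \cite{LT17}, see also \cite{KKT18,AKZ24}. We show that after stabilization they have affine space charts.

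\begin{cor}\label{cor:blowups}
Let $X$ be a variety covered by open subsets isomorphic to big open subsets of $\A^n$, and let $X'$ be obtained from $X$ by a sequence of blow-ups with smooth centers. Then $X'\times \Pi$ is covered by affine spaces for some $\Pi$.
\end{cor}

Divisorial contractions are harder to control than flips. We can deal with them when general fibers are projective spaces. Up to stable square birational equivalence (see Definition \ref{def:MFS}) this solves the Problem for such Mori fiber spaces, in particular for all those of relative dimension one.

\begin{thm}\label{thm:conic}
Let $\pi\colon X\to S$ be a Mori fiber space whose general fibers are projective spaces, for instance a conic bundle. Then $\pi$ is stably square birational to a Mori fiber completion of an affine space if and only if $X$ is stably rational.
\end{thm}

Our last theorem concerns general fibers. In its statement the variety $X$ is not replaced by any birational model.

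\begin{thm}\label{thm:cubic}
A smooth cubic hypersurface $X$ of dimension at least $2$ is stably rational if and only if there exists a smooth projective rational variety $B$ such that $X\times B$ is a completion of an affine space.
\end{thm}

Smooth cubic threefolds are not rational \cite{CG72}. On the other hand, Tschinkel and Zhang \cite[Theorem 1.3]{TZ26} have recently shown that some of them are stably rational. Their result, which we use only for the next corollary, implies that a non-rational variety can be a direct factor of a completion of an affine space. So the phenomenon of non-rational fibers found in \cite{DKP} occurs even for trivial fibrations.

\begin{cor}\label{cor:factor}
There exist a smooth cubic threefold $X$ and a smooth projective rational variety $B$ such that the projection $X\times B\to B$ is a Mori fiber completion of an affine space.
\end{cor}

Our bases have large dimension, and we obtain nothing new over $\P^1$. We also do not know whether Theorem \ref{thm:cubic} holds for all smooth projective varieties $X$. By Corollary \ref{cor:flips} its second condition is preserved by blow-ups, but we cannot prove that it is preserved by blow-downs.

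Let us outline the method. We call a morphism $Y\to X$ \emph{admissible} if, up to affine bundles, $Y$ is an open subset of some $X\times\Pi$. Theorem \ref{thm:big} amounts to the existence of an admissible morphism $\A^N\to \A^n$ which misses a given subset of codimension two. We first find admissible polynomials $\A^{k+1}\to\A^1$ whose zero fiber is the complement of a hypersurface in $\A^k$. The simplest one is $u+b+ubv$, an entry of a product of three elementary matrices; such entries also play a central role in \cite{IK12}. A dilatation turns the missing hypersurface into a missing subset of codimension two. In this way we avoid successively a point in $\A^3$, a point in $\A^2$ and any hypersurface in a hyperplane. The general case follows by generic linear projections, a device used for related purposes in \cite{Gro89,Win90,LT17}.

For Theorems \ref{thm:conic} and \ref{thm:cubic} we have to recover the divisors $\{e=0\}\subseteq\A^N$ contracted by a birational parametrization. We add to the base new coordinates of the form $r_i+e^Ms_i$, where $M\gg 0$ and the $s_i$ are new variables. The shape of this substitution is borrowed from Gromov's localization of sprays \cite[\S 3.5.B]{Gro89}. It turns each contracted divisor into a family of fibers over a divisor of the enlarged base.

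Section \ref{sec:prelim} collects preliminaries. Admissible morphisms and their dilatations are studied in Section \ref{sec:adm}. In Section \ref{sec:avoid} we prove Theorem \ref{thm:big} and Corollaries \ref{cor:flips} and \ref{cor:blowups}. Contracted divisors are treated in Section \ref{sec:recover}. Section \ref{sec:MFS} contains the applications to Mori fiber completions, including the proofs of Theorems \ref{thm:conic} and \ref{thm:cubic}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Birational maps and Mori fiber spaces}

We say that a birational map $\theta\colon Y\map X$ \emph{preserves} a prime divisor $D\subseteq Y$ if it is an open immersion on a neighborhood of the generic point of $D$. All but finitely many prime divisors are preserved. If all of them are, then $\theta$ is an open immersion on a big open subset of $Y$, because a birational \'etale morphism of varieties is an open immersion.

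Valuations are trivial on $\C$. The valuation ring and the residue field of a valuation $\nu$ are denoted by $\cO_\nu$ and $\kappa(\nu)$. For a nontrivial valuation of a function field $L$ we have $\trdeg_\C\kappa(\nu)\leq \trdeg_\C L-1$. A discrete valuation for which equality holds is called \emph{divisorial}. Given finitely many divisorial valuations, every projective model of $L$ is dominated by a smooth projective model on which they are valuations of prime divisors, see \cite[Lemma 2.45]{KM98}.

\begin{defn}[Mori fiber spaces]\label{def:MFS}\
\begin{enumerate}[(a)]
\item A \emph{Mori fiber space} is a surjective morphism with connected fibers $\pi\colon V\to B$ between normal projective varieties such that $V$ is $\Q$-factorial and terminal, $\dim B<\dim V$, $\rho(V/B)=1$ and $-K_V$ is $\pi$-ample.
\item Two Mori fiber spaces $V\to B$ and $V'\to B'$ are \emph{square birational} if their generic fibers are isomorphic over some $\C$-isomorphism $\C(B)\cong\C(B')$. They are \emph{stably square birational} if $V\times\P^a\to B\times\P^a$ and $V'\times \P^b\to B'\times\P^b$ are square birational for some $a,b\geq 0$.
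\end{enumerate}
\end{defn}

If $V\to B$ is a Mori fiber space then so is $V\times\Pi\to B\times \Pi$, since $\Cl(V\times\Pi)=\Cl(V)\oplus\Pic(\Pi)$. The two are stably square birational.

\subsection{Towers of affine bundles}

An \emph{affine bundle} is a torsor under a vector bundle, and a \emph{tower} is a finite composition of affine bundles. An affine bundle over an affine variety is a vector bundle. By Jouanolou's lemma \cite[Lemme 1.5]{Jou73}, over every variety there is an affine bundle with affine total space. The Grothendieck group $K_0$ of a smooth variety does not change in a tower, and it equals $\Z$ for an open subset of an affine space. On an affine variety with $K_0=\Z$ all vector bundles are stably trivial and all line bundles are trivial.

\begin{lem}[Stable triviality of towers]\label{lem:tower}
Let $Y$ be a smooth affine variety with $K_0(Y)=\Z$ and let $Y'\to Y$ be a tower. Then $Y'\times\A^i\cong Y\times\A^j$ over $Y$ for some $i,j\geq 0$.
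\end{lem}

\begin{proof}
We argue by induction on the length of the tower. Suppose that $Y'\to Y_1$ is an affine bundle and that $Y_1\times\A^i\cong Y\times\A^j$ over $Y$. Then $Y'\times \A^i$ is a vector bundle over $Y\times \A^j$. It is stably trivial because $K_0(Y\times\A^j)=\Z$.
\end{proof}

\subsection{Dilatations}\label{ssec:dil}

Let $t$ be a nonzero regular function on a variety $Z$. We denote its zero scheme by $Z_0$, and we use the same notation for varieties over $Z$. The \emph{dilatation} of $Z$ along a closed subscheme $C\subseteq Z_0$ is the variety
\[Z^C=\Spec_Z\cO_Z[t^{-1}\cI_C],\]
also known as an affine modification of $Z$, see \cite[\S 3.2]{BLR90} and \cite{KZ99}. The following properties are standard and follow directly from the definition.
\begin{enumerate}[(D1)]
\item Let $T\to Z$ be a morphism of varieties such that $t\neq 0$ in $\cO(T)$. It lifts to $Z^C$ if and only if $T_0\to Z$ factors through $C$, and then the lift is unique.
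\item Dilatation commutes with flat base change on $Z$. Moreover, $Z^C$ does not change if we remove from $Z$ a closed subset of $Z_0$ disjoint from $C$.
\item If $E\to Z$ is a vector bundle, then the dilatation of $E$ along the zero section of $E|_{Z_0}$ is the multiplication by $t$ from $E$ to $E$.
\end{enumerate}

\section{Admissible morphisms and their dilatations}\label{sec:adm}

\subsection{Admissible morphisms}

\begin{defn}[An admissible morphism]
A morphism of varieties $Y\to X$ is \emph{admissible} if there exist a tower $Y'\to Y$ and an open immersion $Y'\to X\times\Pi$ over $X$ for some $\Pi$.
\end{defn}

An admissible morphism is smooth and its nonempty fibers are irreducible. It need not be surjective. For a vector bundle $E$ we denote by $\P(E)$ the projective bundle of lines in $E$.

\begin{lem}[Formal properties]\label{lem:formal}\
\begin{enumerate}[(a)]
\item Compositions and nonempty base changes of admissible morphisms are admissible.
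\item Open immersions, projective bundles $\P(E)\to X$ and towers are admissible.
\item If $Y_1\to Y$ is a tower, then $Y\to X$ is admissible if and only if $Y_1\to X$ is.
\item If $Y\to X$ is admissible and $Y$ is smooth and affine with $K_0(Y)=\Z$, then for some $j$ and $\Pi$ there is an open immersion $Y\times \A^j\to X\times \Pi$ over $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The statement on base changes is clear. Let $Z\to Y\to X$ be admissible morphisms, with towers $Z'\subseteq Y\times\Pi_1$ over $Z$ and $Y'\subseteq X\times\Pi$ over $Y$. Then $Z'\times_YY'$ is a tower over $Z$ and is open in $Y'\times \Pi_1$, hence in $X\times\Pi\times\Pi_1$.

(b) The case of open immersions is clear. Since $X$ is quasi-projective, there is a surjection $\mathcal{L}^{\oplus(m+1)}\to E$ for some line bundle $\mathcal{L}$. Let $E'$ be its kernel. The linear projection $(X\times\P^m)\setminus \P(E')\to \P(E)$ is an affine bundle (cf.\ \cite[\S 2]{vDdB26}), so $\P(E)\to X$ is admissible. An affine bundle is open in a projective bundle, so towers are admissible by (a).

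(c) One implication follows from the definition and the other from (a) and (b).

(d) Let $Y'\subseteq X\times \Pi$ be a tower over $Y$. By Lemma \ref{lem:tower} we have $Y\times\A^j\cong Y'\times\A^i\subseteq X\times\Pi\times\P^i$.
\end{proof}

In particular, $X\times\Pi$ contains an affine space for some $\Pi$ if and only if there is an admissible morphism from an affine space to $X$.

\subsection{Dilatations of admissible morphisms}

\begin{lem}[Dilatation along a section]\label{lem:section}
Let $t$ be a nonzero regular function on a variety $X$ and let $\Gamma\subseteq X_0\times\Pi$ be the graph of a morphism $X_0\to\Pi$. Then $(X\times\Pi)^\Gamma\to X$ is admissible.
\end{lem}

\begin{proof}
For each factor $\P^m$ of $\Pi$ the morphism $X_0\to\P^m$ corresponds to a line subbundle $\ell\subseteq \cO_{X_0}^{m+1}$. Let $E\subseteq \cO_X^{m+1}$ be the subsheaf of sections whose restriction to $X_0$ lies in $\ell$. Locally on $X$ we may assume that $\ell$ is spanned by the first basis vector, and then $E=\cO_X\oplus t\cO_X^m$. So $E$ is locally free. Let $P$ be the fiber product over $X$ of the projective bundles $\P(E)$. It coincides with $X\times\Pi$ over $\{t\neq 0\}$.

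In the above local coordinates $\Gamma$ is the origin of the standard affine chart $\A^{\dim\Pi}$ of $\Pi$. By (D2) and (D3) the dilatation is glued from $\{t\neq 0\}\times \Pi$ and $X\times\A^{\dim \Pi}$ by means of $w\mapsto tw$. This is the union of $\{t\neq 0\}$ and of the standard affine chart in $P$. Hence $(X\times\Pi)^\Gamma$ is open in $P$, and we conclude by Lemma \ref{lem:formal}.
\end{proof}

\begin{prop}[Dilatation along an admissible center]\label{prop:dil}
Let $t$ be a nonzero regular function on a variety $X$ such that $X_0$ is a variety, and let $Z\to X$ be admissible. Let $C\subseteq Z_0$ be a closed subvariety which is isomorphic to an open subset of an affine space and is admissible over $X_0$. Then $Z^C\to X$ is admissible.
\end{prop}

\begin{proof}
By (D2) and Lemma \ref{lem:formal}(c) we may replace $Z$ by a tower over it and $C$ by its preimage. The new center is again smooth, admissible over $X_0$ and has $K_0=\Z$. Using first Jouanolou's lemma and then the definition of admissibility, we may thus assume that $Z$ is affine and open in $X\times \Pi$. Both properties persist, with a larger $\Pi$, when we multiply $Z$ by an affine space. By Lemma \ref{lem:formal}(d) we may therefore also assume that there is a morphism $\beta\colon C\to\Pi_1$ to a product of projective spaces for which the induced morphism $C\to X_0\times\Pi_1$ is an open immersion.

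We first arrange that $\beta$ extends to $Z^C$. Consider a factor $\P^m$ of $\Pi_1$. Since $C$ is affine and $\Pic(C)=0$, the morphism $C\to\P^m$ is given by a unimodular row $c$ of regular functions. Lift it to a row $\tilde c$ on $Z$, and choose $\delta$ in the ideal generated by the entries of $\tilde c$ such that $\delta|_C=1$. On $Z^C$ we have $\delta\equiv 1$ modulo $t$. Now multiply $Z$ and $C$ by $\A^1$ with coordinate $w$, and replace $c$ by $[c:w]\colon C\times\A^1\to\P^{m+1}$. The linear projection from a point of $\P^{m+1}$ is a line bundle over $\P^m$, and $c$ trivializes its pull-back to $C$. So the induced morphism from the new center to the new $X_0\times\Pi_1$ is still an open immersion. On $Z^C\times \A^1$ consider the row
\[(\tilde c,\ t+\delta w).\]
Its entries generate an ideal containing $\delta$ and $t$, so it is unimodular. Modulo $t$ it is the pull-back of $(c,w)$. After doing this for every factor of $\Pi_1$ we have a morphism $\tilde\beta\colon Z^C\to \Pi_1$, given by unimodular rows, whose restriction to $(Z^C)_0$ is the composition $(Z^C)_0\to C\to\Pi_1$.

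Let $\Gamma\subseteq Z_0\times\Pi_1$ be the graph of $\beta$ and let $\tilde\Gamma\subseteq (Z^C)_0\times\Pi_1$ be the graph of the restriction of $\tilde \beta$. By the universal property (D1) we have
\[T:=(Z\times\Pi_1)^\Gamma\cong (Z^C\times\Pi_1)^{\tilde\Gamma}.\]
For each row defining $\tilde\beta$ choose a linear form with coefficients in $\cO(Z^C)$ which takes the value $1$ on it. The open subset of $Z^C\times\Pi_1$ where none of these forms vanishes is a vector bundle $E$ over $Z^C$ with zero section $\tilde\beta$. By (D2) and (D3), $T$ has an open subset isomorphic to $E$ over $Z^C$. By Lemma \ref{lem:formal} it is now enough to show that $T\to X$ is admissible.

Let $X'$ be obtained from $X\times\Pi_1$ by removing the closed subset $(X_0\times\Pi_1)\setminus C$. Then $X'\to X$ is admissible and $X'_0=C$. The open subset $Z\times_XX'$ of $Z\times\Pi_1$ contains $\Gamma$ and $\{t\neq 0\}$, so $T=(Z\times_XX')^\Gamma$ by (D2). Moreover, $Z\times_XX'$ is open in $X'\times\Pi$, where $\Gamma$ becomes the graph of a morphism $X'_0\to \Pi$. Hence $T$ is open in $(X'\times\Pi)^\Gamma$, which is admissible over $X'$ by Lemma \ref{lem:section}.
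\end{proof}

\begin{cor}[Extending a morphism from the zero fiber]\label{cor:dil}
Let $t\colon V\to\A^1$ be an admissible morphism whose zero fiber $V_0$ is isomorphic to a nonempty open subset of an affine space. Let $x\colon V\to\A^n$ be a morphism whose restriction to $V_0$ is admissible. Then the morphism
\[V\times\A^n\to \A^1\times\A^n,\qquad (v,s)\mapsto \bigl(t(v),\ x(v)+t(v)s\bigr)\]
is admissible.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:dil} to $Z=V\times\A^n\to X=\A^1\times\A^n$ and to the graph $C$ of $x|_{V_0}$. By (D3) the dilatation $Z^C\to Z$ is given by $(v,s)\mapsto (v,x(v)+t(v)s)$.
\end{proof}

\section{Avoiding subsets of codimension two}\label{sec:avoid}

\subsection{A family of admissible polynomials}

\begin{nota}\label{nota:pq}
We grade $\C[y_1,\ldots,y_k]$ by giving each variable the degree $1$ or $-1$. Let $p$ and $q$ be nonzero homogeneous polynomials of degrees $0$ and $1$ respectively which generate the unit ideal. We put
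\[V(p,q)=\{(y,z,t)\in\A^k\times\A^2 : p(y)z+q(y)t=1\}.\]
\end{nota}

\begin{lem}[Admissible polynomials]\label{lem:poly}
The variety $V=V(p,q)$ is isomorphic to $\A^k\times\A^1$ over $\A^k$. The function $t\colon V\to\A^1$ is admissible, and $y$ maps its zero fiber isomorphically onto $\{p\neq 0\}\subseteq \A^k$.
\end{lem}

\begin{proof}
Write $\alpha p+\beta q=1$. Then $pz+qt$ and $\alpha t-\beta z$ are coordinates on $\A^k\times\A^2$ over $\A^k$, which gives the first assertion. The description of the zero fiber is clear.

Put $\deg z=1$ and $\deg t=0$, and consider the corresponding action of $\Gm$. Say there are $a+1$ variables of degree $1$ and $b$ variables of degree $-1$. The polynomial $f=pz+qt$ is homogeneous of degree $1$, so it vanishes when all variables of degree $1$ do. Hence $\Omega=\{f\neq 0\}$ is an invariant open subset of $\A^1\times(\A^{a+1}\setminus\{0\})\times\A^b$. The latter is a $\Gm$-torsor over $\A^1\times E$, where $E$ is the total space of $\cO_{\P^a}(-1)^{\oplus b}$. Since $f$ has degree $1$, the action gives an isomorphism $\Gm\times V\cong\Omega$. So $V\cong\Omega/\Gm$ is open in $\A^1\times E$, compatibly with $t$, and is admissible over $\A^1$ by Lemma \ref{lem:formal}.
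\end{proof}

\begin{example}[The polynomial $u+b+ubv$]\label{ex:tau}
Put $\deg v=1$, $\deg u=-1$, $p=1+uv$ and $q=-v$. The formulas $z=1+bv$ and $t=u+b+ubv$ define an isomorphism from $\A^3_{u,v,b}$ onto $V(p,q)$, with inverse given by $b=t-uz$. Hence $\tau=u+b+ubv\colon\A^3\to\A^1$ is admissible, and $(u,v)$ identifies its zero fiber with $\{1+uv\neq0\}$.
\end{example}

\subsection{Avoidable subsets}

\begin{defn}[An avoidable subset]
A closed subset $W\subseteq\A^n$ is \emph{avoidable} if there exists an admissible morphism $\A^N\to\A^n$ whose image does not meet $W$.
\end{defn}

Closed subsets of avoidable sets, their images under automorphisms and their products with affine spaces are avoidable. So if one linear subspace of codimension $c$ in $\A^c$, that is, a point, is avoidable, then all linear subspaces of codimension $c$ in all affine spaces are.

\begin{lem}[The basic step]\label{lem:step}
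Let $p,q$ be as in Notation \ref{nota:pq} and assume that $p=h\circ x$ for a morphism $x\colon\A^k\to\A^n$ and a polynomial $h$ on $\A^n$. Let $\Lambda\subseteq\{p\neq 0\}$ be either empty, or a linear subspace of $\A^k$ of codimension $c$, where the origin of $\A^{c+1}$ is avoidable. If the restriction of $x$ to $\{p\neq0\}\setminus\Lambda$ is admissible, then $\{0\}\times\{h=0\}$ is avoidable in $\A^1\times\A^n$.
\end{lem}

\begin{proof}
Put $V=V(p,q)\cong\A^k\times\A^1$ and $\tilde\Lambda=\{y\in\Lambda,\ t=0\}\subseteq V$. By Lemma \ref{lem:poly}, the function $t$ is admissible on $V\setminus\tilde\Lambda$ and has the zero fiber $\{p\neq0\}\setminus\Lambda$ there. By Corollary \ref{cor:dil} the morphism
\[\Phi=(t,\ x(y)+ts)\colon V\times\A^n\to\A^1\times\A^n\]
is admissible on the complement of $\tilde\Lambda\times\A^n$. Its image misses $\{0\}\times\{h=0\}$, because $h(x(y))=p(y)\neq 0$ when $t=0$. If $\Lambda$ is empty we are done. Otherwise $\tilde\Lambda$ is a section of $V\to\A^k$ over $\Lambda$, that is, the graph of a polynomial function on $\Lambda$. After a change of the last coordinate it is a linear subspace of codimension $c+1$. So there is an admissible morphism $\A^N\to V\times\A^n$ which misses $\tilde\Lambda\times\A^n$, and we compose it with $\Phi$.
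\end{proof}

\begin{prop}[Hypersurfaces in a hyperplane]\label{prop:planar}
The following subsets are avoidable:
\begin{enumerate}[(a)]
\item the origin of $\A^3$,
\item the origin of $\A^2$,
\item $\{0\}\times\{h=0\}\subseteq \A^1\times\A^n$ for every nonzero polynomial $h$ on $\A^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply Lemma \ref{lem:step} with $\deg u=1$, $\deg v=-1$, $p=h=1+uv$, $q=u$, $x=\mathrm{id}_{\A^2}$ and $\Lambda=\emptyset$. It shows that a hyperbola in $\A^3$ is avoidable. Hence so is a point.

(b) Let $\tau=u+b+ubv$. By Example \ref{ex:tau}, $\tau$ is admissible on $\A^3\setminus\{u=b=0\}$. Its zero fiber there is $\{u\neq0,\ 1+uv\neq 0\}\subseteq \A^2$, which is the torus $\Gm^2$ with coordinates $u$ and $1+uv$. The function $1+uv$ is admissible on this torus. By Corollary \ref{cor:dil} the morphism $(\tau,1+uv+\tau s)$ is admissible on $\A^4\setminus\Lambda$, where $\A^4$ has coordinates $u,v,b,s$ and $\Lambda=\{u=b=0\}$. Composing with a projection we see that
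\[p=1+uv+\tau s\]
is admissible on $\A^4\setminus\Lambda$. Put $\deg u=\deg b=1$ and $\deg v=\deg s=-1$. Then $p$ and $q=\tau$ are homogeneous of degrees $0$ and $1$. They generate the unit ideal, because $(1+uv)(1+bv)-v\tau=1$. We have $p=1$ on $\Lambda$, and $\Lambda$ has codimension $2$. By (a), Lemma \ref{lem:step} applies to $x=p\colon\A^4\to\A^1$ and to the coordinate $h$ of $\A^1$. This gives (b).

(c) After a translation and a rescaling we may assume that $h(0)=1$. Take variables $u,v_1,\ldots,v_n$ with $\deg u=1$ and $\deg v_i=-1$, and put
\[x=(uv_1,\ldots,uv_n),\qquad p=h\circ x,\qquad q=u,\qquad \Lambda=\{u=0\}.\]
Then $p$ has degree $0$ and $p\equiv 1$ modulo $u$. On $\{u\neq0\}$ the morphism $x$ is isomorphic to the projection $\Gm\times\A^n\to\A^n$, so it is admissible. By (b), Lemma \ref{lem:step} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
We show by induction on $n$ that every closed subset $W\subseteq \A^n$ of codimension at least $2$ is avoidable. For $n\leq1$ it is empty. Let $n\geq 2$. Enlarging $W$, we may assume that it has pure codimension $2$; we endow it with the reduced structure. In general linear coordinates the projection $\A^n=\A^{n-1}\times\A^1\to\A^{n-1}$ maps $W$ finitely and birationally onto a reduced hypersurface $\{h=0\}$. So $W\to\{h=0\}$ is an isomorphism over the complement of a closed subset $W_1$ which has codimension at least $2$ in $\A^{n-1}$.

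By induction there is an admissible morphism $g\colon\A^m\to\A^{n-1}$ which misses $W_1$. The morphism $g\times\mathrm{id}\colon\A^m\times\A^1\to\A^n$ is admissible, and the preimage $W'$ of $W$ projects isomorphically onto $\{h\circ g=0\}\subseteq \A^m$. Hence the last coordinate $w$ coincides on $W'$ with a polynomial $\sigma$ on $\A^m$, and
\[W'=\{w-\sigma=0,\ h\circ g=0\}.\]
By Proposition \ref{prop:planar}(c), $W'$ is avoidable. Therefore so is $W$.

Now let $U=\A^n\setminus W$. We have an admissible morphism $\A^N\to U$, so by Lemma \ref{lem:formal}(d) some $U\times\Pi$ contains an affine space. By the Gromov--Winkelmann theorem \cite{Win90} the group $\Aut(U)$ acts transitively on $U$. So the translates of this affine space under $\Aut(U)\times\Aut(\Pi)$ cover $U\times\Pi$.
\end{proof}

\begin{example}[One projective space is not enough]\label{ex:one}
Suppose that $(\A^2\setminus\{0\})\times\P^m$, $m\geq1$, contains an affine space $A$. The complement of $A$ is a divisor whose components form a basis of the Picard group, which is $\Z$. So it is irreducible and of degree one along $\P^m$. Then $A$ is an affine bundle over the complement of a nonempty finite subset of $\A^2$. This gives $H^3(A,\Z)\neq0$, a contradiction.
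\end{example}

\subsection{Flips and blow-ups}

\begin{proof}[Proof of Corollary \ref{cor:flips}]
Let $f\colon\A^N\to X$ be admissible and let $U\subseteq X$ be a big open subset which embeds into $X'$. Since $f$ is flat, $f^{-1}(U)$ is big in $\A^N$. By Theorem \ref{thm:big} there is an admissible morphism from an affine space to $f^{-1}(U)$, hence to $X'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowups}]
Say that a variety $X$ has property $(*)$ if each of its points lies in the image of an admissible morphism from an affine space. Then finitely many such images cover $X$, and Lemma \ref{lem:formal}(d) gives affine spaces $A_i\subseteq X\times\Pi_i$ whose projections cover $X$. Put $\Pi=\prod_i\Pi_i$. Multiplying $A_i$ by affine charts of the other factors and translating by $\Aut(\Pi)$, we cover $X\times\Pi$ by affine spaces. Big open subsets of affine spaces have property $(*)$ by Theorem \ref{thm:big}. So it remains to show that $(*)$ is preserved by the blow-up of a smooth subvariety $Z$ of codimension $c\geq2$.

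Blow-ups commute with admissible base changes, so we may assume that $X=\A^n$. Points outside the exceptional divisor are covered by Theorem \ref{thm:big}. A point of the exceptional divisor is given by a point $a\in Z$ and a vector $\ell\notin T_aZ$. Take a general linear projection $\lambda\colon\A^n=\A^{n-c+1}\times\A^{c-1}\to\A^{n-c+1}$. It is finite on $Z$, it is injective on $T_aZ+\C\ell$, and $Z\cap\lambda^{-1}(\lambda(a))=\{a\}$. So $\lambda(Z)$ is a reduced hypersurface $\{h=0\}$, we have $dh_{\lambda(a)}(\lambda(\ell))\neq 0$, and $Z\to\lambda(Z)$ is an isomorphism away from a closed subset $W_1\not\ni\lambda(a)$ of codimension at least $2$ in $\A^{n-c+1}$.

Choose an admissible morphism $g\colon\A^m\to\A^{n-c+1}\setminus W_1$ whose image contains $\lambda(a)$. The preimage $Z'$ of $Z$ under $g\times\mathrm{id}$ is defined in $\A^m\times\A^{c-1}$ by equations $h(g(y))=0$ and $w=\sigma(y)$, where $\sigma\colon \A^m\to\A^{c-1}$ is a morphism. The formula $(y,w)\mapsto(y,\sigma(y)+h(g(y))w)$ identifies $\A^m\times\A^{c-1}$ with the complement of the proper transform of $\{h\circ g=0\}$ in the blow-up of $Z'$. This affine space is admissible over the blow-up of $Z$. Its image contains the given point, because $dh_{\lambda(a)}(\lambda(\ell))\neq0$.
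\end{proof}

\section{Recovering contracted divisors}\label{sec:recover}

\subsection{The local construction}

\begin{nota}\label{nota:zoom}
Let $L=\C(y_1,\ldots,y_N)$ be the function field of $\A^N$. Let $K\subseteq L$ be a subfield containing $\C$ and let $F$ be a Severi--Brauer variety of dimension $d$ over $K$ with function field $L$. Given polynomials $e\neq 0$ and $r_1,\ldots,r_k$ on $\A^N$ and an integer $M\geq1$, we take new variables $s_1,\ldots,s_k$ and we put
\[L'=L(s_1,\ldots,s_k),\qquad z_i=r_i+e^Ms_i,\qquad K'=K(z_1,\ldots,z_k).\]
The $z_i$ are algebraically independent over $L$ and $L'=L(z)$. So $L'$ is the function field both of $\A^{N+k}$ and of $F_{K'}$. If $\nu$ is the valuation of a prime divisor $D\subseteq\A^N$, we denote by $\nu'$ the valuation of $D\times\A^k\subseteq\A^{N+k}$ and by $\mu$ the restriction of $\nu'$ to $K'$. Note that $K'$ and $\mu$ depend on $M$, whereas $L'$ and $\nu'$ do not.
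\end{nota}

\begin{lem}[A divisor becomes a fiber]\label{lem:zoom}
Assume that $\nu(e)=1$ and that $K(r_1,\ldots,r_k)$ is dense in $L$ for the $\nu$-adic topology. Then for all sufficiently large $M$ the valuation $\mu$ is divisorial, and there exists a Severi--Brauer scheme over $\cO_\mu$ with generic fiber $F_{K'}$ whose local ring at the generic point of the closed fiber is $\cO_{\nu'}$.
\end{lem}

\begin{proof}
Let $\hat L'$ be the completion of $L'$ and let $\hat K'$ be the closure of $K'$ in it. Below $M$ is large and $O(1)$ stands for a quantity bounded independently of $M$.

By density, $\nu$ is nontrivial on $K(r)$ and has the residue field $\kappa(\nu)$ there. So $\trdeg_\C K(r)=N$, and the $dr_i$ span $\Omega_{L/K}$. We renumber the $r_i$ so that $dr_1,\ldots,dr_d$ is a basis of the $\cO_\nu$-module generated by all the $dr_i$. Then $r_1,\ldots,r_d$ is a transcendence basis of $L$ over $K$, and $dr_i=\sum_{j\leq d}c_{ij}dr_j$ for some $c_{ij}\in\cO_\nu$.

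\smallskip
\emph{Step 1.} We construct a $K$-embedding $\iota\colon L\to\hat K'$ such that $\iota(r_i)=z_i$ for $i\leq d$ and
\begin{equation}\label{eq:iota}
\nu'(\iota(f)-f)\geq M-O(1)\quad\text{for every fixed } f\in L.
\end{equation}
Let $\gamma\in\cO_\nu$ be a primitive element of $L$ over $K(r_1,\ldots,r_d)$. Let $G\in K[X_1,\ldots,X_d,T]$ be an irreducible polynomial with $G(r_1,\ldots,r_d,\gamma)=0$, scaled so that its coefficients lie in $\cO_\nu$. We abbreviate $G(r_1,\ldots,r_d,T)$ to $G(r,T)$, and similarly for $z$. Put $c=\nu(\partial_TG(r,\gamma))<\infty$. By density there is a rational function $R\in K(X_1,\ldots,X_k)$, defined at $r$, for which $\nu(R(r)-\gamma)>2c$. For large $M$ the element $\gamma_0=R(z)\in K'$ satisfies $\nu'(\gamma_0-\gamma)>2c$. Hence $\nu'(G(z,\gamma_0))>2c$ and $\nu'(\partial_TG(z,\gamma_0))=c$. By Hensel's lemma $G(z,T)$ has a root $\gamma'\in\hat K'$ with $\nu'(\gamma'-\gamma_0)>c$, so $\nu'(\gamma'-\gamma)>c$. By Taylor's formula
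\[0=G(z,\gamma')=G(z,\gamma)+(\gamma'-\gamma)a,\]
where $\nu'(a)=c$. Since $\nu'(G(z,\gamma))\geq M$, we get $\nu'(\gamma'-\gamma)\geq M-c$. We define $\iota$ by $r_i\mapsto z_i$ for $i\leq d$ and $\gamma\mapsto\gamma'$. Every $f\in L$ is a rational function of $r_1,\ldots,r_d,\gamma$ over $K$, so \eqref{eq:iota} follows.

\smallskip
\emph{Step 2.} We choose coordinates on $F_{\hat K'}$. Let $I$ be the kernel of the multiplication $A=L\otimes_KL\to L$. It is generated by the elements $\delta f=f\otimes1-1\otimes f$, and $\delta f\mapsto df$ identifies $I/I^2$ with $\Omega_{L/K}$. Consider the homomorphism
\[\varepsilon\colon A\to\hat L',\qquad f\otimes g\mapsto\iota(f)g.\]
By \eqref{eq:iota}, for a fixed $a\in A$ the element $\varepsilon(a)$ differs from the image of $a$ in $L$ by an element of valuation at least $M-O(1)$. It follows that for every fixed $a\in I^2A_I$ and large $M$ the value $\varepsilon(a)$ is defined and
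\begin{equation}\label{eq:second}
\nu'(\varepsilon(a))\geq 2M-O(1)>M.
\end{equation}

The ring $A_I$ is the local ring of $F_L=\Spec L\times_KF$ at its tautological $L$-point. Having a rational point, $F_L$ is isomorphic to $\P^d_L$. Choose affine coordinates $w_1,\ldots,w_d$ on $\P^d_L$ centered at this point such that $w_i\equiv\delta r_i$ modulo $I^2A_I$. By base change along $\iota$ we get an isomorphism $F_{\hat K'}\cong\P^d_{\hat K'}$ and affine coordinates on it. The inclusions of $\hat K'$ and $L$ into $\hat L'$ define an $\hat L'$-point $\eta$ of $F_{\hat K'}$, and its coordinates are $\varepsilon(w_1),\ldots,\varepsilon(w_d)$. For $i\leq d$ we have $\varepsilon(\delta r_i)=e^Ms_i$. Applying \eqref{eq:second} to $w_i-\delta r_i$ and to $\delta r_i-\sum_{j\leq d}(1\otimes c_{ij})\delta r_j$, we obtain the following congruences modulo $e^{M+1}$:
\begin{equation}\label{eq:cong}
\varepsilon(w_i)\equiv e^Ms_i\quad (i\leq d),\qquad\quad z_i-\iota(r_i)\equiv e^M\Bigl(s_i-\sum_{j\leq d}c_{ij}s_j\Bigr)\quad (i>d).
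\end{equation}

\smallskip
\emph{Step 3.} We compare the residue fields; residues are denoted by a bar. Put $\varpi=\iota(e)\in\hat K'$. By \eqref{eq:iota} the residue of $\varpi/e$ is $1$, so $\mu$ is nontrivial. Applying \eqref{eq:iota} to the $y_i$, whose residues generate $\kappa(\nu)$, we get $\kappa(\nu)\subseteq\kappa(\mu)$. Dividing the second congruence in \eqref{eq:cong} by $\varpi^M$, we see that $\bar s_i-\sum_{j\leq d}\bar c_{ij}\bar s_j\in\kappa(\mu)$ for $i>d$. Therefore
\[\kappa(\nu')=\kappa(\nu)(\bar s_1,\ldots,\bar s_k)=\kappa(\mu)(\bar s_1,\ldots,\bar s_d).\]
This field has transcendence degree $N+k-1$ over $\C$, whereas $\trdeg_\C\kappa(\mu)\leq\trdeg_\C K'-1=N-d+k-1$. Hence $\mu$ is divisorial and $\bar s_1,\ldots,\bar s_d$ are algebraically independent over $\kappa(\mu)$.

\smallskip
\emph{Step 4.} The coordinates $w_i/\varpi^M$ define a model $\P^d_{\hat\cO_\mu}$ of $F_{\hat K'}$. By \eqref{eq:cong} the point $\eta$ specializes to $(\bar s_1,\ldots,\bar s_d)$, which by Step 3 is the generic point of the closed fiber. Let $\mathcal{B}$ be the central simple $K'$-algebra associated with $F_{K'}$. Our coordinates give an isomorphism $\mathcal{B}\otimes_{K'}\hat K'\cong \mathrm{M}_{d+1}(\hat K')$. The intersection $\mathcal{B}\cap \mathrm{M}_{d+1}(\hat\cO_\mu)$ is an $\cO_\mu$-order with completion $\mathrm{M}_{d+1}(\hat\cO_\mu)$, so it is an Azumaya algebra. Its Severi--Brauer scheme is a model of $F_{K'}$ over $\cO_\mu$ which becomes the above model over $\hat\cO_\mu$. So the center of $\nu'$ on it is the generic point of the closed fiber. The local ring at this point is a discrete valuation ring of $L'$ dominated by $\cO_{\nu'}$, hence equal to it.
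\end{proof}

\subsection{Severi--Brauer models containing big open subsets of affine spaces}

Let $P\to S$ be a Severi--Brauer scheme over a smooth variety and let $\theta\colon\A^N\map P$ be a birational map. Let $D_1,\ldots,D_l$ be distinct prime divisors of $\A^N$ which include all those not preserved by $\theta$. We use Notation \ref{nota:zoom} with $K=\C(S)$, with the generic fiber $F$ of $P\to S$ and with a reduced equation $e$ of $D_1\cup\ldots\cup D_l$. The valuations associated with $D_j$ are denoted by $\nu_j$, $\nu'_j$ and $\mu_j$. We view $K'$ as the function field of $S\times\A^k$, where $\A^k$ has coordinates $z_1,\ldots,z_k$.

\begin{prop}[Recovering all divisors]\label{prop:zoom}
Assume that $r=(r_1,\ldots,r_k)\colon\A^N\to\A^k$ has the following properties:
\begin{enumerate}[(a)]
\item $K(r)$ is dense in $L$ with respect to each $\nu_j$.
\item The closures of the $r(D_j)$ are pairwise distinct and have codimension at least $2$ in $\A^k$.
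\end{enumerate}
Then for all sufficiently large $M$ the $\mu_j$ are divisorial and the following holds. Let $S\times\A^k\map S'$ be a birational map to a smooth variety which preserves all prime divisors, and assume that each $\mu_j$ is the valuation of a prime divisor of $S'$. Then there exist an open subset $S^\circ\subseteq S'$ and a Severi--Brauer scheme $P^\circ\to S^\circ$ with generic fiber $F_{K'}$ such that a big open subset of $\A^{N+k}$ is an open subset of $P^\circ$.
\end{prop}

\begin{proof}
Take $M$ so large that Lemma \ref{lem:zoom} applies to every $\nu_j$. Let $U$ be a big open subset of $S\times\A^k$ which embeds into $S'$, and let $G_j\subseteq S'$ be the divisor of $\mu_j$. The center of $\mu_j$ on $\A^k$ is the closure of $r(D_j)$. The image in $\A^k$ of a prime divisor of $S\times \A^k$ has codimension at most one. So by (b) the $G_j$ are pairwise distinct and disjoint from $U$.

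Spread out the scheme given by Lemma \ref{lem:zoom} to a Severi--Brauer scheme over an open neighborhood $U_j$ of the generic point of $G_j$. After shrinking $U_j$ we may assume that it does not meet $G_i$ for $i\neq j$, that $U_j\setminus G_j\subseteq U$, and that the identification of generic fibers extends to an isomorphism with $P\times\A^k$ over $U_j\setminus G_j$. Gluing these schemes to the restriction of $P\times\A^k$ to $U$, we get $P^\circ\to S^\circ=U\cup U_1\cup\ldots\cup U_l$.

It remains to check that $\A^{N+k}\map P^\circ$ preserves every prime divisor $E$. For $E=D_j\times\A^k$ this is the content of Lemma \ref{lem:zoom}. Otherwise $E$ meets $\{e\neq0\}\times\A^k$, on which $(y,s)\mapsto(y,z)$ is an automorphism. The generic point of $E$ lies over a point of codimension at most one of $\{e\neq0\}$, where $\theta$ is a local isomorphism. So $\A^{N+k}\map P\times\A^k$ preserves $E$. By flatness the generic point of the image of $E$ lies over a point of codimension at most one of $S\times\A^k$, hence over $U$.
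\end{proof}

\subsection{Constant divisors}

For $P=X\times\P^d$ we want the new base $S'$ to be a product of $X$ with another variety. This requires an assumption on the contracted divisors.

\begin{defn}[A constant divisor]
Let $\A^N\map X$ be a dominant rational map. A prime divisor $D\subseteq\A^N$ is \emph{constant over $X$} if it dominates $X$ and is birational over $X$ to $X\times C$ for some variety $C$.
\end{defn}

\begin{prop}[A criterion for being a factor of a completion]\label{prop:criterion}
Let $X$ be a smooth variety and let $\theta\colon\A^N\map X\times\P^d$ be a birational map. Assume that every prime divisor which is not preserved by $\theta$ is constant over $X$. Then $X\times B$ contains an affine space for some smooth projective rational variety $B$.
\end{prop}

\begin{proof}
Put $K=\C(X)$ and $L=\C(\A^N)$. Let $D_1,\ldots,D_l$ be the divisors which are not preserved and let $\nu_j$ be their valuations. Each $D_j$ is birational over $X$ to some $X\times C_j$ with $\dim C_j=d-1$. We may take the $C_j$ to be pairwise distinct hypersurfaces $\{h_j=0\}\subseteq\A^d$, with $h_j$ irreducible.

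For a given $j$ lift the coordinate functions of $C_j$ to elements $\rho_1,\ldots,\rho_d$ of $\cO_{\nu_j}$. Some partial derivative $\partial_ih_j$ is nonzero on $C_j$. Adding a uniformizer to $\rho_i$ if necessary, we get $\nu_j(h_j(\rho))=1$. By the approximation theorem for valuations we may choose the same $\rho\in L^d$ for all $j$. The field $K(\rho)$ contains a uniformizer of $\nu_j$ and has the residue field $\kappa(\nu_j)$, so it is dense in $L$. Write $\rho_i=q_i/q_0$ with polynomials $q_0,\ldots,q_d$ such that $\nu_j(q_0)=0$ for every $j$.

To clear the denominator we add a variable $y_0$. Write $\theta=(x,[a_0:\ldots:a_d])$ with polynomials $a_i$ without a common factor, and consider the birational map
\[\theta'=(x,[a_0:\ldots:a_d:y_0])\colon\A^{N}\times\A^1\map X\times\P^{d+1}.\]
It preserves all prime divisors other than the $D_j\times\A^1$. Put
\[r=(y_0q_0,\ldots,y_0q_d,0)\colon\A^{N}\times\A^1\to\A^{d+2}.\]
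The field $K(r)=K(\rho,y_0q_0)$ is dense in $L(y_0)$ for the valuation of each $D_j\times\A^1$. The closure of $r(D_j\times\A^1)$ is $\{H_j=0\}\times\{0\}$, where $H_j$ is the homogenization of $h_j$. So Proposition \ref{prop:zoom} applies to $\theta'$ and $r$. Fix a large $M\geq2$. We number the new coordinates from $0$ to $d+1$, so that $z_{d+1}=e^Ms_{d+1}$.

The valuation $\mu_j$ is trivial on $K$, and $\mu_j(H_j(z_0,\ldots,z_d))=1$. The residues of $z_0,\ldots,z_d$ generate an extension of $K$ of transcendence degree $d$ contained in $\kappa(\nu_j)(y_0)$. The residue of $z_{d+1}/H_j(z_0,\ldots,z_d)^M$ is the product of $\bar s_{d+1}$ and of a nonzero element of $\kappa(\nu_j)(y_0)$. So there are $d+1$ elements of $\C(z)=\C(z_0,\ldots,z_{d+1})$ whose residues are algebraically independent over $K$. In particular, the restriction of $\mu_j$ to $\C(z)$ is divisorial. Choose a birational morphism $B_1\to\P^{d+2}$ from a smooth projective variety on which these restrictions are given by prime divisors $G_j$. The center of $\mu_j$ on $X\times B_1$ is contained in $X\times G_j$. By the algebraic independence above it has dimension at least $\dim X+d+1$. Hence $\mu_j$ is the valuation of $X\times G_j$.

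Thus we may take $S'=X\times B_1$ in Proposition \ref{prop:zoom}. The generic fiber of $P^\circ\to S^\circ$ is a projective space. The Brauer group of the smooth variety $S^\circ$ injects into that of its function field \cite[Corollary IV.2.6]{Mil80}, so $P^\circ$ is the projectivization of a vector bundle. Hence a big open subset of an affine space is admissible over $X\times B_1$. By Theorem \ref{thm:big} and Lemma \ref{lem:formal}, $X\times B_1\times\Pi$ contains an affine space for some $\Pi$.
\end{proof}

\section{Mori fiber completions of affine spaces}\label{sec:MFS}

\subsection{Non-rational bases}

The next example proves Corollary \ref{cor:base}.

\begin{example}[Completions over the Artin--Mumford threefold]\label{ex:AM}
We recall a classical construction, see \cite[\S 6]{Bea16}, \cite{IK15} and \cite{HT15}. Let $\Omega\cong\P^3$ be a general web of quadrics in $\P^3$ and put
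\[Z=\{(\ell,Q)\in\Gr(2,4)\times\Omega : \ell\subseteq Q\}.\]
This is the zero locus of a general section of the globally generated bundle $\Sym^2\mathcal{U}^\vee\boxtimes\cO(1)$, where $\mathcal{U}$ is the tautological bundle. So $Z$ is a smooth fourfold, and by adjunction $-K_Z=\cO_Z(1,1)$ is ample. The projection $Z\to\Gr(2,4)$ is the blow-up of an Enriques surface, the Reye congruence of the web. Hence $\rho(Z)=2$ and a big open subset of $\A^4$ embeds into $Z$. The Stein factorization of the other projection is $Z\to S\to\Omega$, where $S$ is the double cover of $\Omega$ branched along the quartic surface of singular quadrics. This is the Artin--Mumford threefold. It is not stably rational, because the third integral cohomology group of its resolution has nonzero torsion \cite{AM72}.

The morphism $Z\to S$ is a Mori fiber space. By Theorem \ref{thm:big} some $Z\times\Pi$ contains an affine space. For every $j\geq0$ the morphism $Z\times\Pi\times\P^j\to S\times\Pi\times\P^j$ is then a Mori fiber completion of an affine space. Its total space is a smooth Fano variety and its base is not stably rational.
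\end{example}

\subsection{Conic bundles and Severi--Brauer fibrations}

\begin{proof}[Proof of Theorem \ref{thm:conic}]
Stable rationality of $X$ is clearly necessary. Conversely, after multiplying $X$ and $S$ by a projective space we may assume that $X$ is rational. The generic fiber $F$ of $\pi$ is a Severi--Brauer variety. So over some smooth dense open subset $S_1\subseteq S$ the morphism $\pi$ restricts to a Severi--Brauer scheme $P\to S_1$. Choose a birational map $\A^N\map P$. The morphism $r=(y_1,\ldots,y_N,0,0)$ satisfies the assumptions of Proposition \ref{prop:zoom}, with $k=N+2$.

Fix a large $M$. Let $S'$ be a smooth projective variety with a birational morphism to $S\times\P^k$ on which all the $\mu_j$ are valuations of prime divisors. We get a Severi--Brauer scheme $P^\circ\to S^\circ\subseteq S'$ with generic fiber $F_{K'}$, where $K'=\C(S\times\P^k)$, into which a big open subset of $\A^{N+k}$ embeds.

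Let $X'$ be a smooth projective completion of $P^\circ$ such that $X'\to S'$ is a morphism. Since $P^\circ\to S^\circ$ is proper, $P^\circ$ is the full preimage of $S^\circ$. The divisor $K_{X'}$ is not pseudo-effective over $S'$. By \cite[Corollary 1.3.3]{BCHM} some $K_{X'}$-MMP over $S'$ ends with a Mori fiber space $V\to B$ over $S'$. We control it by an argument similar to the one used in \cite[Section 4]{DKP}. On any projective completion of $P^\circ$ all curves contained in the fibers of $P^\circ\to S^\circ$ are numerically proportional. So an extremal contraction over $S'$ which contracts one of them contracts all these fibers, and is not birational. By induction every birational step of the MMP is an isomorphism over $S^\circ$, hence $P^\circ$ is open in $V$. The contraction $V\to B$ does contract such a curve, so it contracts all fibers over $S^\circ$. Thus $B\to S'$ is birational and the generic fiber of $V\to B$ is $F_{K'}$.

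By Theorem \ref{thm:big} some $V\times\Pi$ contains an affine space. Then $V\times\Pi\to B\times\Pi$ is a Mori fiber completion of an affine space, and it is stably square birational to $\pi$.
\end{proof}

\subsection{Cubic hypersurfaces}

Let $X=\{f=0\}\subseteq\P^{n+1}$, $n\geq2$, be a smooth cubic hypersurface. We use the third intersection point $x\circ x'$ of $X$ with the line through $x,x'\in X$. This commutative composition law is studied in \cite{Man86}, and it was applied to the construction of Gromov sprays in \cite{KZ25}. For $x,x'\in X$ we have
\[f(ax+a'x')=aa'\bigl(a\,\phi(x,x')+a'\phi(x',x)\bigr),\qquad\text{where }\ \phi(x,x')=\sum_i\partial_if(x)\,x'_i.\]
So $x\circ x'=\phi(x',x)x-\phi(x,x')x'$. Let $\Theta\subseteq X\times X$ be the open subset where $\phi(x,x')\phi(x',x)\neq0$. It consists of pairs which span a line meeting $X$ in three distinct points, and $(x,x')\mapsto(x,x\circ x')$ is a regular involution of $\Theta$. Since $X$ is smooth and is not a cone, $\Theta$ meets $\{x\}\times X$ for every $x\in X$. Hence $x'\mapsto x\circ x'$ is a birational involution of $X$ for \emph{every} $x\in X$.

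\begin{lem}[The tangent divisor]\label{lem:tangent}
Let $T$ be an irreducible component of $\{\phi(x,x')=0\}\subseteq X\times X$ which dominates the first factor. Then $x\circ x'=x$ at a general point of $T$, and $T$ is birational to $X\times\P^{n-1}$ over the first factor.
\end{lem}

\begin{proof}
The fiber of $\{\phi(x,x')=0\}$ over $x$ is the section of $X$ by its tangent hyperplane at $x$. Choose coordinates $w_0,\ldots,w_n$ on this hyperplane in which $x=[1:0:\ldots:0]$. The section has an equation $w_0q+c=0$, where $q$ and $c$ are forms of degrees $2$ and $3$ in $w_1,\ldots,w_n$. Let $x$ be general. Then $q\neq0$, because $q$ is the second fundamental form of $X$ at $x$. A common factor of $q$ and $c$ would give a divisor of degree at most $2$ on $X$ which is a cone with vertex $x$. For $n\geq3$ this contradicts the Lefschetz theorem, and for $n=2$ the fact that $x$ lies on no line of $X$. So the section is irreducible and the projection from $x$ maps it birationally onto $\P(T_xX)$. Hence $T$ is birational to the projectivized tangent bundle over the first factor. For a general $(x,x')\in T$ the line through $x$ and $x'$ is tangent to $X$ at $x$ and is not contained in $X$, so $x\circ x'=x$.
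\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
If $B$ is rational and $X\times B$ contains an affine space then $X$ is stably rational. Conversely, let $\psi=(\xi,\zeta)\colon\A^N\map X\times\A^m$ be a birational map. We combine two copies of $\psi$ into
\[\theta\colon\A^N\times\A^N\map X\times\A^N\times\A^m\subseteq X\times\P^{N+m},\qquad (y,y')\mapsto\bigl(\xi(y)\circ \xi(y'),\ y,\ \zeta(y')\bigr).\]
This map is birational. By Proposition \ref{prop:criterion} it suffices to show that every prime divisor $D\subseteq\A^N\times\A^N$ is preserved by $\theta$ or is constant over $X$. The map $\xi(y)\circ\xi(y')$ is symmetric in $y$ and $y'$, so being constant over $X$ is invariant under the exchange of the two factors.

Assume that $D$ does not dominate one of the factors $\A^N$. By symmetry we may assume that $D=G\times\A^N$ for a prime divisor $G\subseteq\A^N$. Since $X$ is projective, $\xi$ is defined at a general point $y\in G$. For such $y$ the map $y'\mapsto(\xi(y)\circ\xi(y'),\zeta(y'))$ is birational from $\A^N$ to $X\times\A^m$. So $D$ is birational over $X$ to $X\times G\times\A^m$, hence is constant.

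Assume that $D$ dominates both factors. Then $\psi\times\psi$ is a local isomorphism at the generic point of $D$. If the image of this point in $X\times X$ lies in $\Theta$, then $\theta$ preserves $D$, because $(x,x')\mapsto(x,x\circ x')$ is an automorphism of $\Theta$. Otherwise $D$ corresponds to $T\times\A^m\times\A^m$, where $T$ is a component of $(X\times X)\setminus\Theta$ which dominates both factors. By symmetry we may assume that $\phi(x,x')=0$ on $T$. Then $D$ is constant over $X$ by Lemma \ref{lem:tangent}.
\end{proof}

Our last example proves Corollary \ref{cor:factor}.

\begin{example}[A non-rational factor of a completion]
By \cite[Theorem 1.3 and \S 5]{TZ26} the smooth cubic threefold
\[X=\{(x_4-2x_3)x_1^2+3(x_4+2x_3)x_2^2+3x_3^2x_4-x_4^3+x_5^3=0\}\subseteq\P^4\]
is stably rational. By Theorem \ref{thm:cubic} there is a smooth projective rational variety $B$ such that $X\times B$ contains an affine space. Since $X$ is a smooth Fano variety of Picard rank one, the projection $X\times B\to B$ is a Mori fiber space. All its fibers are isomorphic to $X$, which is not rational by \cite{CG72}.
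\end{example}

\end{document}
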